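\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Norms of Gaussian Riesz transforms]{Exact norms of Gaussian Riesz transforms via periodic Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Ornstein--Uhlenbeck operator and $h$ a unit vector. We prove that, in every dimension and on Wiener space, the Riesz transform $\partial_h(I+L)^{-1/2}$ has $L^p$ norm exactly $\cot(\pi/2p)$ for $p\ge4$, and that $\partial_hL^{-1/2}$ has the same norm for $p\ge12$. In these ranges this gives the best constant in Meyer's inequality on the line. The proof compares the transforms with averages of conditional expectations of conjugate functions taken along periodic Gaussian processes, and uses a weighted form of Pichorides' inequality with a remainder.
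\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Let $\gamma$ be the standard Gaussian measure on $\R^n$ and let $L=-\Delta+x\cdot\nabla$. The dimension-free $L^p(\gamma)$ bounds for the Riesz transforms $\nabla L^{-1/2}$ and $\nabla(I+L)^{-1/2}$ are due to P.-A.~Meyer \cite{Mey} and underlie the Sobolev spaces of the Malliavin calculus. When $n=1$, the first operator is Muckenhoupt's conjugate function for Hermite expansions \cite{Muc}. Two methods have been the main source of explicit constants. Gundy \cite{Gun} adapted the Gundy--Varopoulos representation \cite{GV} to Gauss space, and sharp martingale inequalities lead to the bound $2(p^*-1)$, where $p^*=\max\{p,\frac p{p-1}\}$; see \cite{Arc}, and also \cite{DV,BO15}. Pisier \cite{Pis} transferred the Hilbert transform along rotations of Gauss space, and his argument gives $\cot(\pi/2p)+O(1)$ as $p\to\infty$. The order of growth in $p$ cannot be improved \cite{LC}. To find the optimal constant in Meyer's inequality is Problem 7 in the survey \cite{Ban}.

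For Lebesgue measure, each Riesz transform has the same norm $\cot(\pi/2p^*)$ as the Hilbert transform \cite{Pic,IM,BW}. For the Gaussian measure, as far as we know, the corresponding norm has not been determined for any $p\neq2$, even on the line. The closest result is the recent theorem of Ba\~nuelos and Os\k{e}kowski \cite{BO26} that the Bessel conjugate operator has norm $\cot(\pi/2p)$ for $p\ge3$. In the present paper we compute the norms of three types of operators, where $\partial_h$ is the derivative along a unit vector $h$:
\begin{itemize}
\item the shifted Riesz transforms $\partial_h(a+L)^{-1/2}$, $a>0$;
\item the Riesz transform $\partial_hL^{-1/2}$;
\item generalized Riesz transforms $\partial_h\Phi(L)$ built from completely monotone functions.
\end{itemize}
All of them are defined on polynomials and annihilate the constants. We write $\|\cdot\|_p$ for the norm of $L^p(\gamma)$ and $\|\cdot\|_{p\to p}$ for the operator norm. Our main result is the following.

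\begin{theorem}\label{main}
Let $n\ge1$ and let $h\in\R^n$ be a unit vector. Then
\[
\big\|\partial_h(a+L)^{-1/2}\big\|_{p\to p}=\cot\Big(\frac{\pi}{2p}\Big)
\]
in each of the following cases:
\begin{enumerate}
\item $a\ge\frac12$ and $4\le p<\infty$;
\item $a\ge0$ and $12\le p<\infty$.
\end{enumerate}
The same holds on an abstract Wiener space, for a unit vector $h$ of the Cameron--Martin space.
\end{theorem}

On the line $\partial_h$ is the whole gradient, and we obtain sharp forms of Meyer's inequalities.

\begin{cor}\label{line}
Let $n=1$ and $q=p/(p-1)$. For every polynomial $f$,
\begin{align}
\|f'\|_p&\le\cot\Big(\frac{\pi}{2p}\Big)\|(I+L)^{1/2}f\|_p, && p\ge4,\label{line1}\\
\|f'\|_p&\le\cot\Big(\frac{\pi}{2p}\Big)\|L^{1/2}f\|_p, && p\ge12,\label{line2}\\
\|L^{1/2}f\|_q&\le\cot\Big(\frac{\pi}{2p}\Big)\|f'\|_q, && p\ge12.\label{line3}
\end{align}
All three constants are best possible.
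\end{cor}

The first part of Theorem \ref{main} is a case of a general multiplier theorem.

\begin{theorem}\label{mult}
Let $\nu$ be a finite complex Borel measure on $[0,\infty)$, put $\Psi(v)=\int e^{-cv}\,d\nu(c)$, and let
\[
\Phi(j)=\frac1{\sqrt\pi}\int_0^\infty e^{-js}\,\frac{\Psi(e^s-1)}{\sqrt{e^s-1}}\,ds,\qquad j\ge1 .
\]
Then, for every $n\ge1$, every unit vector $h$ and every $4\le p<\infty$,
\[
|\Psi(0)|\cot\Big(\frac{\pi}{2p}\Big)\le\|\partial_h\Phi(L)\|_{p\to p}\le|\nu|([0,\infty))\cot\Big(\frac{\pi}{2p}\Big).
\]
\end{theorem}

The two bounds agree when $\nu$ is positive. For instance, the Dirac mass at $0$ gives $\Phi(j)=\Gamma(j+\frac12)/\Gamma(j+1)$.

These results do not cover all exponents. We do not determine the norm for $1<p<4$, $p\ne2$, nor for $4\le p<12$ when $a<\frac12$. Nor do we determine the norm of the full gradient for $n\ge2$, which is the general case of the problem in \cite{Ban}. There a different answer must be expected, since already the Euclidean Riesz vector has norm strictly larger than $\cot(\pi/2p^*)$ for $p\neq2$ \cite{DP,BOe}.

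Let us describe the method and what it owes to earlier work. We embed a Gaussian vector in a periodic stationary Gaussian process of amplitude $\sqrt\varepsilon$, take the conjugate function along the path, and condition on the position at time $0$. For $\varepsilon=1$ the paths are Pisier's rotations \cite{Pis}. Leaving $\varepsilon$ free gives a family of operators large enough that $\partial_h(a+L)^{-1/2}$, for $a\ge\frac12$, is exactly an average of its members. Averaging conditional expectations with a common bound over the parameter of an auxiliary process is the device used in \cite[Theorem 1.2]{BBCS}, where the parameter is the drift of a vertical diffusion. To lose nothing in the conditional expectation we take the speed of the path as a weight, as is done for straight lines in \cite{BO26}. The weighted inequality of \cite{BO26} is for even functions. Ours is for arbitrary functions on the circle with the weight $|\sin t|$, and it has a remainder term. That remainder allows us to reach $a=0$.

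\section{Preliminaries, conjugate function inequalities}

\subsection{Setting}

Throughout the paper $2<p<\infty$, and
\[
q=\frac p{p-1},\qquad \delta=q-1=\frac1{p-1},\qquad C_p=\cot\Big(\frac\pi{2p}\Big)=\tan\Big(\frac\pi{2q}\Big).
\]
By rotation invariance we may take $h=e_1$, and we write $\partial=\partial_{x_1}$ and $\ang{f,g}=\int fg\,d\gamma$. An operator that preserves real functions has the same $L^p$ norm on real and on complex functions, as one sees by applying it to $\Re(e^{i\phi}f)$ and averaging the $p$-th powers over $\phi$.

For $0\le\rho\le1$ let
\[
Q_\rho f(x)=\int f\big(\rho x+\sqrt{1-\rho^2}\,y\big)\,d\gamma(y)
\]
be the Mehler operator. It is symmetric, it is a contraction on every $L^p(\gamma)$, and $Q_\rho Q_{\rho'}=Q_{\rho\rho'}$. If $Lf=jf$ with $j\ge1$, then $Q_\rho\partial f=\rho^{j-1}\partial f$. Hence, for $k\in L^1(0,1)$, the operator
\begin{equation}\label{Tk}
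T[k]f=\frac1{\sqrt\pi}\int_0^1k(\rho)\,Q_\rho\partial f\,d\rho
\end{equation}
equals $\partial\Phi(L)$ with $\Phi(j)=\pi^{-1/2}\int_0^1k(\rho)\rho^{j-1}d\rho$. In particular,
\begin{equation}\label{ka}
R_a:=\partial(a+L)^{-1/2}=T[k_a],\qquad k_a(\rho)=\frac{\rho^a}{\sqrt{-\log\rho}} .
\end{equation}

All our lower bounds come from the usual localization at a point.

\begin{lemma}\label{lower}
Suppose that $k/k_0$ is bounded and tends to $\ell$ as $\rho\uparrow1$. Then $\|T[k]\|_{p\to p}\ge|\ell|C_p$, even if the operator is restricted to functions of mean zero.
\end{lemma}

\begin{proof}
Assume that the norm is finite. Since $\Phi(j)=O(j^{-1/2})$, the operator $T[k]$ is bounded on $L^2(\gamma)$, its $L^2$ and $L^p$ extensions are consistent, and \eqref{Tk} holds on $W^{1,2}(\gamma)$. Let $\varphi\in C_0^\infty(\R)$ and $f_N(x)=\varphi(Nx_1)$. With $y=Nx_1$ and $\rho=e^{-s/N^2}$,
\[
T[k]f_N(x)=\frac1{\sqrt\pi}\int_0^\infty\frac{k(e^{-s/N^2})}{N}\,e^{-s/N^2}\,\E\,\varphi'\big(e^{-s/N^2}y+\sigma_N\xi\big)\,ds,
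\]
where $\xi$ is standard normal and $\sigma_N^2=N^2(1-e^{-2s/N^2})$. The first factor is $O(s^{-1/2})$ and tends to $\ell s^{-1/2}$. The expectation is at most $\min\{\|\varphi'\|_\infty,\sigma_N^{-2}\|\varphi\|_{L^1(\R)}\}$ in modulus, and $e^{-s/N^2}\sigma_N^{-2}\le1/(2s)$. By dominated convergence, for fixed $y$ the integral tends to
\[
\frac{\ell}{\sqrt\pi}\int_0^\infty s^{-1/2}\,\E\,\varphi'(y+\sqrt{2s}\,\xi)\,ds=-\ell\,\mathcal H\varphi(y),
\]
where $\mathcal H$ is the Hilbert transform on $\R$. Moreover $N\|f_N\|_p^p\to(2\pi)^{-1/2}\|\varphi\|^p_{L^p(\R)}$. Subtracting from $f_N$ its mean, which is $O(1/N)$, changes neither this limit nor $T[k]f_N$. Fatou's lemma now shows that the norm is at least $|\ell|\,\|\mathcal H\|_{L^p(\R)\to L^p(\R)}$, which equals $|\ell|C_p$ by \cite{Pic}.
\end{proof}

\subsection{Pichorides' inequality with a remainder}

Let $\T$ be the unit circle, with variable $z=e^{it}$ and normalized Lebesgue measure $m$. For a trigonometric polynomial $\psi$ put
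\[
H\psi=-i\sum_j\operatorname{sgn}(j)\hat\psi(j)z^j,\qquad S\psi=iH\psi+\hat\psi(0).
\]
Thus $S$ fixes $z^j$ for $j\ge0$ and changes its sign for $j<0$. We set
\[
\Lambda=\Big(\sin\frac{\pi\delta}2\Big)^{-1/q}>1 .
\]
The next lemma is Pichorides' argument \cite{Pic}, with the value at the origin kept.

\begin{lemma}\label{pich}
There is $b=b(p)>0$ such that, for every trigonometric polynomial $\psi$ and every $\eta\in\C$,
\[
\int_\T|S\psi+\eta|^q\,dm\le C_p^q\int_\T|\psi|^q\,dm+b\Big(\Lambda^{-q}|\hat\psi(0)+\eta|^q-|\hat\psi(0)|^q\Big).
\]
In particular, $S$ has norm at most $C_p$ on $L^q(\T)$.
\end{lemma}

\begin{proof}
Let $U(x,y)=\Re(|x|+iy)^q$. This continuous function is harmonic for $x\ne0$, is even in $x$, and satisfies $\partial_xU(0+,y)=q|y|^\delta\cos(\pi\delta/2)\ge0$. It is therefore subharmonic on $\R^2$. For $x\neq0$ write $U(x,y)=|x|^qF(|y/x|^q)$, where $F(s)=\Re(1+is^{1/q})^q$. With $\theta=\arctan(s^{1/q})$,
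\[
F'(s)=-\frac{\sin\delta\theta}{\sin^\delta\theta}.
\]
The quotient has logarithmic derivative $\delta(\cot\delta\theta-\cot\theta)>0$ in $\theta$. So $F$ is concave and $-\Lambda^{-q}\le F'<0$. Also $F(0)=1$ and $F(C_p^q)=0$. With $b=-1/F'(C_p^q)$ we obtain
\begin{equation}\label{twosided}
|x|^q-\Lambda^{-q}|y|^q\le U(x,y)\le b^{-1}\big(C_p^q|x|^q-|y|^q\big).
\end{equation}
If $\psi$ and $d$ are real, then $\psi+i(H\psi+d)$ is an analytic polynomial with value $\hat\psi(0)+id$ at the origin. Hence $\int U(\psi,H\psi+d)\,dm\ge U(\hat\psi(0),d)$, and \eqref{twosided} gives
\[
\int_\T|H\psi+d|^q\,dm\le C_p^q\int_\T|\psi|^q\,dm+b\big(\Lambda^{-q}|d|^q-|\hat\psi(0)|^q\big).
\]
This extends to complex $\psi$ and $d$: apply it to $\Re(e^{i\phi}\psi)$ and $\Re(e^{i\phi}d)$ and average over $\phi$. It remains to take $d=-i(\hat\psi(0)+\eta)$.
\end{proof}

\subsection{The weight $|\sin t|$}

Let $\mathcal W$ be the cone of weights on $\T$ of the form
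\[
W(z)=\int_\T|z-\zeta|^{\delta-1}N(\zeta)\,dm(\zeta),\qquad 0\le N\in L^1(\T).
\]
The following consequence of conformal invariance is classical for a single power weight; see \cite{Kru}, and \cite[Corollary 3.5]{BO26} for a related use.

\begin{lemma}\label{cone}
If $W\in\mathcal W$ and $\psi$ is a trigonometric polynomial, then
\[
\int_\T|S\psi|^q\,W\,dm\le C_p^q\int_\T|\psi|^q\,W\,dm .
\]
\end{lemma}

\begin{proof}
For $|c|<1$ put $V\psi(z)=(1+\bar cz)^{-1}\psi\big(\frac{z+c}{1+\bar cz}\big)$. The function $V(z^j)$ has only nonnegative frequencies if $j\ge0$ and only negative ones if $j<0$. Thus $SV\psi=VS\psi$. A change of variables gives
\[
\int_\T|V\psi|^q\,dm=(1-|c|^2)^{-\delta}\int_\T|\psi|^q\,|1-\bar cz|^{\delta-1}\,dm .
\]
By Lemma \ref{pich}, the inequality therefore holds for the weight $|1-\bar cz|^{\delta-1}$. Take $c=s\zeta$ with $\zeta\in\T$ and let $s\uparrow1$. Since $|1-\bar cz|^2\ge s|z-\zeta|^2$, dominated convergence gives the inequality for $|z-\zeta|^{\delta-1}$. Now integrate against $N(\zeta)\,dm(\zeta)$.
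\end{proof}

From now on we write
\[
w=|\sin t|,\qquad \lambda=\frac{p-4}{p-2}.
\]
The restriction $p\ge4$ in our theorems comes from the next lemma.

\begin{lemma}\label{mixture}
If $p\ge4$, then $w^{-\delta}-\lambda\in\mathcal W$.
\end{lemma}

\begin{proof}
Put $\sigma=(1-\delta)/2$. The condition $p\ge4$ means that $\sigma\ge\delta$. Let $(t_1,t_2,t_3)$ have the Dirichlet distribution with parameters $(a_1,a_2,a_3)=(\frac\delta2,\frac\delta2,\sigma-\delta)$, where $t_3=0$ if $p=4$. For positive $A_1,A_2,A_3$ we have Feynman's formula
\[
A_1^{-a_1}A_2^{-a_2}A_3^{-a_3}=\E\,(t_1A_1+t_2A_2+t_3A_3)^{-\sigma}.
\]
It follows by multiplying the integrals $A_i^{-a_i}=\Gamma(a_i)^{-1}\int_0^\infty s_i^{a_i-1}e^{-A_is_i}ds_i$ and substituting $s_i=st_i$. With $A_1=1-\cos t$, $A_2=1+\cos t$, $A_3=1$ and $\tau=t_1-t_2\in(-1,1)$, it reads
\begin{equation}\label{feyn}
w^{-\delta}=\E\,(1-\tau\cos t)^{-\sigma}.
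\end{equation}

Fix $\tau$. The Poisson kernel $\sqrt{1-\tau^2}/(1-\tau\Re z)$ equals $|\varphi'(z)|$ on $\T$ for an automorphism $\varphi$ of the disc. The integral $J=\int_\T|z-\zeta|^{-2\sigma}dm(\zeta)$ is finite and does not depend on $z\in\T$. Using $|\varphi(z)-\varphi(\zeta)|^2=|\varphi'(z)||\varphi'(\zeta)||z-\zeta|^2$, we get
\[
J=\int_\T|\varphi(z)-\varphi(\zeta)|^{-2\sigma}|\varphi'(\zeta)|\,dm(\zeta)
=|\varphi'(z)|^{-\sigma}\int_\T|z-\zeta|^{-2\sigma}|\varphi'(\zeta)|^{1-\sigma}dm(\zeta).
\]
Equivalently, $(1-\tau\Re z)^{-\sigma}=J^{-1}\int_\T|z-\zeta|^{\delta-1}N_\tau(\zeta)\,dm(\zeta)$, where
\[
N_\tau(\zeta)=\frac{(1-\tau^2)^{\delta/2}}{(1-\tau\Re\zeta)^{(1+\delta)/2}}
\ge\frac{(1-|\tau|)^{\delta/2}}{(1+|\tau|)^{1/2}}\ge\Big(\frac{1-|\tau|}{1+|\tau|}\Big)^{1/2}\ge1-|\tau| .
\]
The function $N=\E N_\tau$ thus satisfies $N\ge1-\E(t_1+t_2)=1-\delta/\sigma=\lambda$. By \eqref{feyn} and Tonelli's theorem, $\int N\,dm=\int w^{-\delta}dm<\infty$ and
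\[
w^{-\delta}-\lambda=J^{-1}\int_\T|z-\zeta|^{\delta-1}\big(N(\zeta)-\lambda\big)\,dm(\zeta).\qedhere
\]
\end{proof}

The constant $\lambda$ that we have split off lets the remainder of Lemma \ref{pich} survive in the weighted space.

\begin{prop}\label{weighted}
Let $p\ge4$. For every trigonometric polynomial $\psi$ and every $\eta\in\C$,
\[
\int_\T\big|S\psi+\lambda\eta w^\delta\big|^qw^{-\delta}dm\le C_p^q\int_\T|\psi|^qw^{-\delta}dm
+\lambda b\Big(\Lambda^{-q}|\hat\psi(0)+\eta|^q-|\hat\psi(0)|^q\Big).
\]
\end{prop}

\begin{proof}
Since $0\le\lambda w^\delta\le1$, convexity gives
\[
\big|S\psi+\lambda\eta w^\delta\big|^qw^{-\delta}\le\lambda|S\psi+\eta|^q+(w^{-\delta}-\lambda)|S\psi|^q .
\]
Apply Lemma \ref{pich} to the first term, and Lemmas \ref{cone} and \ref{mixture} to the second.
\end{proof}

\section{Multiplier theorems}

\subsection{Construction of the transforms}

Let $G_0,G_1,G_2$ be independent random vectors with law $\gamma$. For $0<\varepsilon\le\frac12$ and $\theta\in\R$ define
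\begin{align*}
X(\theta)&=\sqrt{1-\varepsilon}\,G_0+\sqrt\varepsilon\,(G_1\cos\theta+G_2\sin\theta),\\
Z(\theta)&=(G_1\cos\theta+G_2\sin\theta)\cdot e_1,\qquad Y(\theta)=Z'(\theta).
\end{align*}
The joint law of $G_0$ and of the process $(X,Z,Y)$ is invariant under shifts of $\theta$. For fixed $\theta$, the vector $X(\theta)$ has law $\gamma$, and $Y(\theta)$ is standard normal and independent of $(G_0,X(\theta),Z(\theta))$. We put $\mu_s=\E|Y(0)|^s$, so that $\mu_1=\sqrt{2/\pi}$.

If $f$ is a polynomial, then $f\circ X$ is a random trigonometric polynomial in $\theta$. Define
\[
T_\varepsilon f(x)=-\frac1{\mu_1}\,\E\big(Y(0)\,H(f\circ X)(0)\mid X(0)=x\big).
\]

\begin{prop}\label{repr}
We have $T_\varepsilon=T[\kappa_\varepsilon]$, where
\[
\kappa_\varepsilon(\rho)=\Big(\frac1{1-\rho}-\frac1{2\varepsilon}\Big)_+^{1/2}.
\]
\end{prop}

\begin{proof}
Put $\rho(\theta)=1-2\varepsilon\sin^2(\theta/2)$. Given $X(0)=x$, the pair $(X(\theta),Y(0))$ is Gaussian. Its first component has mean $\rho(\theta)x$ and covariance $(1-\rho(\theta)^2)I$, the second has mean zero, and their covariance is $\sqrt\varepsilon\sin\theta\,e_1$. Gaussian integration by parts gives
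\[
\E\big(Y(0)f(X(\theta))\mid X(0)=x\big)=\sqrt\varepsilon\,\sin\theta\;Q_{\rho(\theta)}\partial f(x).
\]
Since $Hu(0)=\frac1{2\pi}\int_0^\pi(u(-\theta)-u(\theta))\cot(\theta/2)\,d\theta$, it follows that
\[
T_\varepsilon f=\frac{\sqrt\varepsilon}{\pi\mu_1}\int_0^\pi\sin\theta\,\cot(\theta/2)\,Q_{\rho(\theta)}\partial f\,d\theta .
\]
Substitute $\rho=\rho(\theta)$. Then $d\rho=-\varepsilon\sin\theta\,d\theta$ and $\cot(\theta/2)=\sqrt{2\varepsilon}\,\kappa_\varepsilon(\rho)$, while $\sqrt2/(\pi\mu_1)=\pi^{-1/2}$.
\end{proof}

\subsection{Boundedness in $L^p$}

Write $(G_1\cdot e_1,G_2\cdot e_1)=(r\cos\theta_0,r\sin\theta_0)$ with $r\ge0$. Then $r$ is independent of $G_0$, we have $\E r^s=2^{s/2}\Gamma(1+s/2)$, and
\[
Z(\theta_0+t)=r\cos t,\qquad Y(\theta_0+t)=-r\sin t .
\]
For $p\ge4$ put
\begin{equation}\label{Kp}
M_1=\big(\E r^{1+p}\big)^{1/p},\qquad M_2=\big(\E r^{1+\delta q}\big)^{1/q},\qquad
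K_p=\frac{\lambda(\Lambda-1)\mu_\delta}{\mu_1M_1M_2}\ge0 .
\end{equation}

\begin{theorem}\label{bilinear}
Let $p\ge4$ and $0<\varepsilon\le\frac12$. For all real polynomials $f$ and $g$,
\[
|\ang{T_\varepsilon f,g}|+K_p\sqrt\varepsilon\,\big\|Q_{\sqrt{1-\varepsilon}}\,\partial f\big\|_p\big\|Q_{\sqrt{1-\varepsilon}}\,g\big\|_q\le C_p\|f\|_p\|g\|_q .
\]
In particular, $\|T_\varepsilon\|_{p\to p}\le C_p$.
\end{theorem}

\begin{proof}
Consider the real random trigonometric polynomials
\[
u(t)=f(X(\theta_0+t)),\qquad \psi(t)=g(X(\theta_0+t))\sin t .
\]
An integral over a full period is not affected by the shift by $\theta_0$, and by stationarity its expectation, also conditionally on $G_0$, is that of the integrand at $\theta=0$. This gives
\begin{gather}
\E\Big(r\int_\T\psi\,Hu\,dm\Big)=\mu_1\ang{T_\varepsilon f,g},\label{pair}\\
\E\Big(r\int_\T|u|^pw\,dm\Big)=\mu_1\|f\|_p^p,\qquad
\E\Big(r\int_\T|\psi|^qw^{-\delta}dm\Big)=\mu_1\|g\|_q^q.\label{norms}
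\end{gather}
In \eqref{norms} we used $rw=|Y|$, $q-\delta=1$, and the independence of $X(0)$ and $Y(0)$. For a complex random variable $\xi$ let $[\xi]_s=(\E\,r|\xi|^s)^{1/s}$, and put
\[
A=\int_\T z\,u\,w^\delta dm,\qquad B=\int_\T\bar z\,\psi\,dm,\qquad
I=\E\Big(r\int_\T z\,u\,S(\bar z\psi)\,dm\Big).
\]
We have $zS(\bar z\psi)=iH\psi-\hat\psi(0)$, and $H$ is antisymmetric. Hence $\Im I=-\mu_1\ang{T_\varepsilon f,g}$ by \eqref{pair}.

Let $\eta$ be any complex random variable with $[\eta]_q\le(\Lambda-1)[B]_q$, so that $[B+\eta]_q\le\Lambda[B]_q$. Apply Proposition \ref{weighted} to $\bar z\psi$, whose mean is $B$, multiply by $r$ and take expectations. The remainder contributes a nonpositive amount, and so
\[
\E\Big(r\int_\T\big|S(\bar z\psi)+\lambda\eta w^\delta\big|^qw^{-\delta}dm\Big)\le C_p^q\,\mu_1\|g\|_q^q .
\]
Since $\delta p/q=1$, H\"older's inequality and \eqref{norms} yield
\[
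\big|I+\lambda\,\E(r\eta A)\big|\le C_p\,\mu_1\|f\|_p\|g\|_q .
\]
Taking the supremum over $\eta$, we obtain
\begin{equation}\label{AB}
\mu_1|\ang{T_\varepsilon f,g}|+\lambda(\Lambda-1)[A]_p[B]_q\le C_p\,\mu_1\|f\|_p\|g\|_q .
\end{equation}

It remains to bound $[A]_p$ and $[B]_q$ from below. Write $Q=Q_{\sqrt{1-\varepsilon}}$, and recall that $X(0)=\sqrt{1-\varepsilon}\,G_0+\sqrt\varepsilon\,G_1$ and $Z(0)=G_1\cdot e_1$. By stationarity, independence and integration by parts in $G_1$,
\begin{align*}
\E\big(r^{1+\delta}\Re A\mid G_0\big)&=\E\big(Z(0)|Y(0)|^\delta f(X(0))\mid G_0\big)=\mu_\delta\sqrt\varepsilon\;Q\partial f(G_0),\\
-\E\big(r^2\Im B\mid G_0\big)&=\E\big(Y(0)^2g(X(0))\mid G_0\big)=Qg(G_0).
\end{align*}
Apply H\"older's inequality for the measure $r\,d\mathbb P$, conditionally on $G_0$. As $r$ is independent of $G_0$, this gives
\[
\mu_\delta\sqrt\varepsilon\,\|Q\partial f\|_p\le M_2[A]_p,\qquad \|Qg\|_q\le M_1[B]_q .
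\]
Together with \eqref{AB}, these prove the theorem.
\end{proof}

\subsection{Specific choices for the amplitude}

We now let $\varepsilon$ be random. It is convenient to use the variables
\[
v=\frac{1-\rho}\rho\in(0,\infty),\qquad y=\frac{2\varepsilon}{1-2\varepsilon}\in(0,\infty],
\]
in which $\kappa_\varepsilon(\rho)=v^{-1/2}(1-v/y)_+^{1/2}$.

\begin{proof}[Proof of Theorem \ref{mult}]
By \eqref{Tk} and the substitution $\rho=e^{-s}$, we have $\partial\Phi(L)=T[k]$ with $k=v^{-1/2}\Psi(v)$. Since $k_0=(\log(1+v))^{-1/2}$, the ratio $k/k_0$ is bounded and tends to $\Psi(0)$ as $\rho\uparrow1$. Lemma \ref{lower} gives the lower bound.

For $c>0$, let $y$ have the Gamma distribution with shape $\frac32$ and rate $c$. Then
\[
\E\,(1-v/y)_+^{1/2}=\frac{c^{3/2}}{\Gamma(3/2)}\int_v^\infty(y-v)^{1/2}e^{-cy}\,dy=e^{-cv}.
\]
For $c=0$ the same identity holds with $y=\infty$, that is, with $\varepsilon=\frac12$. Therefore $T[v^{-1/2}e^{-cv}]$ is an average of the operators $T_\varepsilon$, and its norm is at most $C_p$ by Theorem \ref{bilinear}. Integrating against $d\nu(c)$ gives the upper bound.
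\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By \eqref{ka}, $k_a=v^{-1/2}\Psi_a(v)$ with
\[
\Psi_a(v)=(1+v)^{\frac12-a}\,\beta(v)^{-1/2},\qquad
\beta(v)=\frac{(1+v)\log(1+v)}{v}=\int_0^1\frac{1+v}{1+sv}\,ds .
\]
The function $\beta$ is positive, and $\beta'(v)=\int_0^1(1-s)(1+sv)^{-2}ds$ is completely monotone. A completely monotone function composed with such a function is again completely monotone \cite[Theorem 3.7]{SSV}, so $\beta^{-1/2}$ is completely monotone. For $a\ge\frac12$ the factor $(1+v)^{\frac12-a}$ is completely monotone too, and hence so is $\Psi_a$. As $\Psi_a(0+)=1$, Bernstein's theorem shows that $\Psi_a$ is the Laplace transform of a probability measure on $[0,\infty)$. Theorem \ref{mult} applies.
\end{proof}

\section{Riesz transforms with a small shift}

Every average of the kernels $\kappa_\varepsilon$ is at most $\kappa_{1/2}=\sqrt{\rho/(1-\rho)}$. For $a<\frac12$ the kernel $k_a$ violates this bound near $\rho=0$, so the preceding argument cannot apply. Instead we approximate $k_a$ by such an average, and absorb the error with the second term in Theorem \ref{bilinear}.

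\subsection{Approximation of the kernel}

Let $\nu_*$ be the probability measure on $(0,\frac12]$ which has mass $1-\frac2\pi$ at $\frac12$ and density $\frac2\pi(2\varepsilon)^{-1/2}$ on $(0,\frac12)$. Put $\bar\kappa=\int\kappa_\varepsilon\,d\nu_*(\varepsilon)$.

\begin{lemma}\label{approx}
For $0\le a\le\frac12$ we have $|k_a-\bar\kappa|\le1$ on $(0,1)$.
\end{lemma}

\begin{proof}
Write $\rho=\sin^2\vartheta$ with $0<\vartheta<\frac\pi2$. Then $\kappa_{1/2}=\tan\vartheta$, and the substitution $2\varepsilon=s^2$ gives
\[
\int_0^{1/2}\kappa_\varepsilon\,\frac{d\varepsilon}{\sqrt{2\varepsilon}}
=\int_{\cos\vartheta}^1\frac{\sqrt{s^2-\cos^2\vartheta}}{s\cos\vartheta}\,ds=\tan\vartheta-\vartheta .
\]
Hence $\bar\kappa=\tan\vartheta-2\vartheta/\pi$. From $1-\rho\le-\log\rho\le(1-\rho)/\rho$ we get
\[
\sin\vartheta\tan\vartheta\le k_{1/2}\le k_a\le k_0\le\sec\vartheta .
\]
The function $\sec\vartheta-\tan\vartheta=\tan(\frac\pi4-\frac\vartheta2)$ is convex on $[0,\frac\pi2]$, so it is at most $1-2\vartheta/\pi$. This gives $k_a-\bar\kappa\le1$. In the other direction,
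\[
k_a-\bar\kappa\ge-(1-\sin\vartheta)\tan\vartheta=-\frac{\sin\vartheta\cos\vartheta}{1+\sin\vartheta}\ge-\frac12 .\qedhere
\]
\end{proof}

\subsection{Size of the remainder}

The constant $K_p$ in \eqref{Kp} grows like $\sqrt p$. We need the following explicit bound.

\begin{lemma}\label{numbers}
If $p\ge12$, then $K_p>\sqrt{\pi/2}$.
\end{lemma}

\begin{proof}
We have $\delta\le\frac1{11}$ and $\lambda\ge0.8$. We estimate the other factors in turn.

The function $(2(p-1)/\pi)^{1/p}$ decreases for $p\ge12$ and is less than $1.18$ at $p=12$. Since $\sin x\le x$, we get $\Lambda\ge(2(p-1)/\pi)^{1-1/p}\ge0.539(p-1)$. Hence
\[
\Lambda-1\ge0.448\,(p-1).
\]

We have $\E\log|Y(0)|=-\frac12(\gamma_E+\log2)>-0.64$, where $\gamma_E$ is Euler's constant. By Jensen's inequality, $\mu_\delta\ge e^{-0.64/11}>0.94$.

Since $\delta q<1$, $\E r=1/\mu_1$ and $\E r^2=2$, H\"older's inequality gives $M_2\le\mu_1^{\delta-1/q}2^\delta$. Therefore
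\[
\mu_1M_2\le(2\mu_1)^\delta\le1.6^{1/11}<1.05 .
\]

Stirling's bound $\Gamma(1+x)\le\sqrt{2\pi x}\,(x/e)^xe^{1/(12x)}$ with $x=(p+1)/2$ gives
\[
\E r^{1+p}\le1.1\,(p+1)\Big(\frac{p+1}e\Big)^{p/2}.
\]
The function $(1.1(p+1))^{1/p}$ is decreasing and is less than $1.25$ at $p=12$. Hence $M_1\le0.76\sqrt{p+1}$.

Altogether,
\[
K_p\ge\frac{0.8\cdot0.448\cdot0.94}{1.05\cdot0.76}\,\frac{p-1}{\sqrt{p+1}}\ge0.42\cdot\frac{11}{\sqrt{13}}>1.28>\sqrt{\frac\pi2}.\qedhere
\]
\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By part (1) we may assume that $0\le a<\frac12$. The lower bound is Lemma \ref{lower}. For the upper bound, fix real polynomials $f$ and $g$ and put
\[
D(\varepsilon)=\big\|Q_{\sqrt{1-\varepsilon}}\,\partial f\big\|_p\big\|Q_{\sqrt{1-\varepsilon}}\,g\big\|_q .
\]
If $\rho\le1-\varepsilon$, then
\[
|\ang{Q_\rho\partial f,g}|=\big|\ang{Q_{\rho/(1-\varepsilon)}Q_{\sqrt{1-\varepsilon}}\,\partial f,\;Q_{\sqrt{1-\varepsilon}}\,g}\big|\le D(\varepsilon).
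\]
We use this with $\varepsilon=1-\rho$ when $\rho\ge\frac12$, and with $\varepsilon=\frac12$ when $\rho<\frac12$. By Lemma \ref{approx},
\[
|\ang{T[k_a-\bar\kappa]f,g}|\le\frac1{\sqrt\pi}\Big(\int_0^{1/2}D(\varepsilon)\,d\varepsilon+\frac12D\big(\tfrac12\big)\Big).
\]
On the other hand, the definition of $\nu_*$ gives
\[
\sqrt{\frac\pi2}\int\sqrt\varepsilon\,D(\varepsilon)\,d\nu_*(\varepsilon)
=\frac1{\sqrt\pi}\Big(\int_0^{1/2}D(\varepsilon)\,d\varepsilon+\frac{\pi-2}2D\big(\tfrac12\big)\Big),
\]
and $\pi-2>1$. Now $R_a=\int T_\varepsilon\,d\nu_*(\varepsilon)+T[k_a-\bar\kappa]$. By Lemma \ref{numbers} and Theorem \ref{bilinear},
\[
|\ang{R_af,g}|\le\int\Big(|\ang{T_\varepsilon f,g}|+K_p\sqrt\varepsilon\,D(\varepsilon)\Big)d\nu_*(\varepsilon)\le C_p\|f\|_p\|g\|_q .
\]
Polynomials are dense in $L^q(\gamma)$, so $\|R_a\|_{p\to p}\le C_p$.
\end{proof}

\subsection{Wiener space and the line}

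On an abstract Wiener space, complete $h$ to an orthonormal basis of the Cameron--Martin space. Polynomials in finitely many of the associated Gaussian coordinates are dense in $L^p$, and on them $\partial_h(a+L)^{-1/2}$ acts as it does on $\R^n$. Since the norm does not depend on $n$, the last assertion of Theorem \ref{main} follows.

\begin{proof}[Proof of Corollary \ref{line}]
Inequalities \eqref{line1} and \eqref{line2} are Theorem \ref{main} applied to $(I+L)^{1/2}f$ and to $L^{1/2}f$. The first of these ranges over all polynomials, and the second over all polynomials of mean zero. Both constants are therefore optimal by Lemma \ref{lower}.

For polynomials $f$ and $g$ we have $\ang{L^{1/2}f,g}=\ang{f',R_0g}$, that is, $L^{1/2}f=R_0^*f'$. On the line every polynomial is a derivative. Hence the best constant in \eqref{line3} is $\|R_0^*\|_{q\to q}=\|R_0\|_{p\to p}=C_p$.
\end{proof}

\begin{remark}
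We have not tried to optimize the thresholds $4$ and $12$. The method cannot reach all exponents, however: $|\sin t|$ is not an $A_p$ weight when $p\le2$, so the conjugate function is unbounded on $L^p(w\,dm)$ in that range. We do not know whether $\|R_a\|_{p\to p}=\cot(\pi/2p^*)$ for every $1<p<\infty$.
\end{remark}

\end{document}
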